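\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short proof of the positive classification]{A short proof of the positive classification of $\C(K)$ spaces over countable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'uth, Havelka, Rondo\v s and Sar\i\ proved that, for infinite countable compacta $K$ and $L$, a positive isomorphism of $\C(K)$ onto $\C(L)$ exists exactly when the two spaces are isomorphic and the height of $K$ is at most that of $L$. We give a short proof. The isomorphism is obtained by passing through a $\C_0$ space and then adding an operator of rank one. The height inequality, which holds for positive embeddings and arbitrary compacta, follows from one estimate on derived sets. The construction also recovers upper bounds for the positive Banach--Mazur distance.
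\end{abstract}

\maketitle

\section*{Introduction}

Two classical theorems describe the spaces $\C(K)$ with $K$ countable and compact. Mazurkiewicz and Sierpi\'nski \cite{MS} identified $K$ with an ordinal interval, and Bessaga and Pe{\l}czy\'nski \cite{BP} decided which intervals give isomorphic Banach spaces. Their isomorphisms cannot respect the order in both directions unless the compacta are homeomorphic, by a theorem of Kaplansky \cite{Kap}. One may still ask for positivity in one direction.

An operator $T$ is \emph{positive} if $f\geq0$ implies $Tf\geq0$. A \emph{positive embedding} is an isomorphic embedding with this property, and a \emph{positive isomorphism} is a surjective one. No sign condition is imposed on the inverse. Writing $\height$ for the Cantor--Bendixson height, the main theorem of C\'uth, Havelka, Rondo\v s and Sar\i\ \cite{CHRS} reads as follows.

\begin{thmx}\label{thm:A}
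For infinite countable compact spaces $K$ and $L$, these two conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item some positive isomorphism maps $\C(K)$ onto $\C(L)$;
\item the Banach spaces $\C(K)$ and $\C(L)$ are isomorphic, and $\height(K)\leq\height(L)$.
\end{enumerate}
In addition, $\height(K)\leq\height(L)$ holds for arbitrary compact spaces $K$ and $L$ as soon as $\C(K)$ admits a positive embedding into $\C(L)$.
\end{thmx}

The proof in \cite{CHRS} is the only one we know of. Its main part composes two separately constructed operators, from $\C(K)$ to a space $\C([1,\omega^\alpha])$ and from there to $\C(L)$. It requires partitions of ordinal intervals, a coding of ordinals by finite tuples, and several continuity arguments in terms of that coding. The authors avoid the classical route through $\C_0$ spaces because there is no positive isomorphism of $c$ onto $c_0$; see \cite[Remark 2.8 and Proposition 2.9]{CHRS}.

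Our observation is that this obstruction can be removed by an operator of rank one. Let $\height(K)=\alpha+1$. Cutting $K$ and $L$ along their derivatives of orders $\alpha,\alpha\cdot2,\ldots$ gives positive isomorphisms
\[
\C(K)\xleftarrow{\ A_K\ }\C_0([1,\omega^\alpha))\xrightarrow{\ A_L\ }\C(L).
\]
The operator $U=A_LA_K^{-1}$ need not be positive, but it is positive on the functions vanishing on the finite set $K^{(\alpha)}$. This is enough to make
\[
Tf=Uf+t\sum_{x\in K^{(\alpha)}}f(x)\cdot\one
\]
a positive isomorphism for large $t$. No partitions or codings occur, and the construction treats successor and limit $\alpha$ alike. The proof quotes only the Mazurkiewicz--Sierpi\'nski theorem and the non-isomorphism half of the Bessaga--Pe{\l}czy\'nski theorem, both of which are also used in \cite{CHRS}.

It is mentioned in \cite[Remark 2.8]{CHRS}, without details, that the arguments there could be shortened by giving up the optimal constants. Our decomposition retains these constants for operators defined on $\C([1,\omega^\alpha])$. Let $d_{BM}^+(E,F)$ be the infimum of $\norm T\norm{T^{-1}}$ over positive isomorphisms $T$ of $E$ onto $F$.

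\begin{thmx}\label{thm:B}
Let $1\leq\alpha<\omega_1$ and $2\leq n<\omega$. If $L$ is a countable compact space such that $L^{(\alpha)}\neq\emptyset$ and $L^{(\alpha\cdot n)}$ has at most one point, then
\[
d_{BM}^+\bigl(\C([1,\omega^\alpha]),\C(L)\bigr)\leq n+\sqrt{(n-1)(n+3)}.
\]
\end{thmx}

Taking $L=[1,\omega^{\alpha\cdot n}]$, or $n=2$ and $L=[1,\omega^\alpha\cdot k]$, gives the two upper bounds in the second main theorem of \cite{CHRS}. Theorem~\ref{thm:B} is not needed for Theorem~\ref{thm:A}.

Several ingredients have predecessors. Splitting $\C(L)$ by means of a retraction onto a closed subset is a classical device, going back at least to \cite{BP}. Our retractions play the role of the parent map in \cite[Proposition 2.14]{CHRS}, and the weighted operator behind Theorem~\ref{thm:B} is essentially the one constructed there. For $\alpha=1$, see Candido and Galego \cite{CG} and Gergont and Piasecki \cite[Section 2]{GP}. Our proof of the height inequality condenses the counting of disjointly supported functions in \cite[Section 2.1]{CHRS}, and a related count underlies Plebanek's finite-valued maps \cite[Section 4]{Ple}. Raickwade and Sivakumar \cite{RS} use rank-one perturbations to turn cone automorphisms into positive bijections with non-positive inverse. Positive perturbations of the identity also appear in the positive Miljutin theorem of Laguna-Ricart, Mart\'inez-Cervantes, Rondo\v s and Salguero-Alarc\'on \cite{LMRS}, which settles the case of uncountable metric compacta. What we add is the rank-one correction of a \emph{non-positive} isomorphism (Lemma~\ref{lem:rankone}), and the identification of all the pieces of $L$ at once with a single ordinal interval (Proposition~\ref{prop:model}).

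Section~\ref{sec:prelim} fixes the notation and states the two quoted theorems. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:B} in Section~\ref{sec:estimates}. Section~\ref{sec:remarks} contains two closing remarks.

\section{Preliminaries}\label{sec:prelim}

Spaces are Hausdorff and functions are real-valued. For a space $X$ we set $X^{(0)}=X$, let $X^{(\gamma+1)}$ consist of the non-isolated points of $X^{(\gamma)}$, and take intersections at limit ordinals. The \emph{height} $\height(X)$ is the first $\gamma$ with $X^{(\gamma)}=\emptyset$. If there is none, the height is $\infty$, which exceeds every ordinal.

We use three elementary properties of derivatives. First, $(X^{(\gamma)})^{(\delta)}=X^{(\gamma+\delta)}$. Second, $Y^{(\gamma)}\subseteq Y\cap X^{(\gamma)}$ for $Y\subseteq X$, with equality when $Y$ is open. Third,
\[
[1,\omega^\alpha\cdot k]^{(\alpha)}=\{\omega^\alpha\cdot j:1\leq j\leq k\}\qquad(1\leq k<\omega).
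\]
In particular, the right endpoint of $[1,\omega^\alpha\cdot k]$ belongs to every nonempty derivative of this interval.

\begin{thm}[Mazurkiewicz--Sierpi\'nski \cite{MS}]\label{thm:MS}
Every nonempty countable compact space $K$ is homeomorphic to $[1,\omega^\alpha\cdot k]$ for some $\alpha<\omega_1$ and $1\leq k<\omega$. Here $\height(K)=\alpha+1$ and $k=|K^{(\alpha)}|$.
\end{thm}

\begin{thm}[Bessaga--Pe{\l}czy\'nski {\cite[Theorem 1]{BP}}]\label{thm:BP}
If $\omega\leq\xi\leq\eta<\omega_1$ and $\C([1,\xi])$ is isomorphic to $\C([1,\eta])$, then $\eta<\xi^\omega$.
\end{thm}

For a locally compact space $X$, we write $\C_0(X)$ for the continuous functions vanishing at infinity, with the supremum norm. When $X$ is open in a compact space $F$, we identify $\C_0(X)$ with the functions in $\C(F)$ that vanish off $X$. When $X$ is the topological disjoint sum of $X_0,\ldots,X_n$, we identify $\C_0(X)$ with $\C_0(X_0)\oplus_\infty\cdots\oplus_\infty\C_0(X_n)$. These identifications, and those induced by homeomorphisms, preserve both norm and order.

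\section{The classification}\label{sec:main}

\subsection{Positive embeddings and height}

We first prove the last assertion of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:height}
If $K$ and $L$ are compact and $T:\C(K)\to\C(L)$ is a positive embedding, then $\height(K)\leq\height(L)$.
\end{thm}

\begin{proof}
Rescale $T$ so that $\norm f\leq\norm{Tf}$ for all $f$. For a function $h$ on $K$ or on $L$, let $\norm h_\gamma$ be the supremum of $|h|$ over the $\gamma$-th derivative of its domain, with $\sup\emptyset=0$. We show by induction on $\gamma$ that
\begin{equation}\label{eq:height}
\norm f_\gamma\leq\norm{Tf}_\gamma\qquad\text{for all }f\geq0.
\end{equation}
Taking $f=\one$, we then see that $L^{(\gamma)}\neq\emptyset$ whenever $K^{(\gamma)}\neq\emptyset$, as required.

The case $\gamma=0$ is our normalization. Let $\gamma>0$, assume \eqref{eq:height} for all smaller ordinals, and suppose that $\norm{Tf}_\gamma<c<\norm f_\gamma$ for some $f\geq0$. The compact set $S=\{y\in L:Tf(y)\geq c\}$ misses $L^{(\gamma)}$.

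If $\gamma$ is a limit ordinal, then $S$ misses $L^{(\delta)}$ for some $\delta<\gamma$. Hence $\norm{Tf}_\delta\leq c<\norm f_\delta$, a contradiction.

If $\gamma=\delta+1$, then $F=S\cap L^{(\delta)}$ is compact and discrete, hence finite. On the other hand, $f>c$ at infinitely many points of $K^{(\delta)}$. Take any $N$ of them, say $x_1,\ldots,x_N$. Multiplying $f$ by disjointly supported Urysohn functions, we get $f_j\geq0$ with $f_j(x_j)>c$ and $\sum_jf_j\leq f$. By the inductive hypothesis each $Tf_j$ exceeds $c$ at some point of $L^{(\delta)}$, and this point lies in $F$ because $Tf_j\leq Tf$. Therefore
\[
Nc\leq\sum_{j=1}^N\sum_{y\in F}Tf_j(y)\leq\sum_{y\in F}Tf(y).
\]
Since $c>0$, this fails for large $N$.
\end{proof}

\subsection{Countable compacta}

As in \cite[Theorem 2.4]{CHRS}, we add to Theorem~\ref{thm:A} a third condition, which involves only the heights.

\begin{thm}\label{thm:class}
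For infinite countable compact spaces $K$ and $L$, conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A} are both equivalent to
\begin{enumerate}[label=(\roman*),start=3]
\item $\height(K)\leq\height(L)<\height(K)\cdot\omega$.
\end{enumerate}
\end{thm}

The substance is the implication (iii)$\Rightarrow$(i), which we prepare next.

\subsection{Construction of the isomorphism}

We start by cutting an ordinal interval along a finite chain of closed sets.

\begin{lemma}\label{lem:layers}
Let $[1,\theta]=F_0\supseteq F_1\supseteq\cdots\supseteq F_n$ be closed sets containing $\theta$, and let $F_{n+1}=\emptyset$. For $0\leq i\leq n$ put $X_i=F_i\setminus F_{i+1}$ and $r_i(y)=\min\{z\in F_i:z\geq y\}$. Then
\[
A(g_0,\ldots,g_n)=\sum_{i=0}^ng_i\circ r_i
\]
is a positive isomorphism of $\C_0(X_0)\oplus_\infty\cdots\oplus_\infty\C_0(X_n)$ onto $\C([1,\theta])$. The coordinates of $A^{-1}f$ are
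\begin{equation}\label{eq:inverse}
g_i=(f-f\circ r_{i+1})|_{F_i}\quad(i<n),\qquad g_n=f|_{F_n}.
\end{equation}
\end{lemma}

\begin{proof}
The map $r_i:[1,\theta]\to F_i$ is nondecreasing and fixes $F_i$ pointwise. If $y$ is a limit ordinal, then $\sup_{z<y}r_i(z)$ belongs to $F_i\cap[y,r_i(y)]$, so it equals $r_i(y)$. Thus $r_i$ is continuous, and $A$ is a bounded positive operator.

The functions in \eqref{eq:inverse} satisfy $g_i\in\C_0(X_i)$. Since $r_0=\Id$ and $r_{i+1}\circ r_i=r_{i+1}$, the sum $\sum_ig_i\circ r_i$ telescopes to $f$. So $A$ is onto. Finally, if $g\neq0$ and $i$ is the last index with $g_i\neq0$, then $(Ag)|_{F_i}=g_i$, because the earlier terms vanish on $F_i$. So $A$ is injective.
\end{proof}

The disjoint sum of the pieces will be recognized by the following lemma.

\begin{lemma}\label{lem:recognize}
Let $1\leq\alpha<\omega_1$. Suppose that $X$ is countable and locally compact, that $X^{(\alpha)}=\emptyset$, and that some closed subset $Y$ of $X$ is homeomorphic to $[1,\omega^\alpha)$. Then $X$ is homeomorphic to $[1,\omega^\alpha)$.
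\end{lemma}

\begin{proof}
Let $Z=X\cup\{\infty\}$ be the one-point compactification. As $X$ is open in $Z$, we have $Z^{(\alpha)}\subseteq\{\infty\}$. The compact subspace $Y\cup\{\infty\}$ is a copy of $[1,\omega^\alpha]$ in which $\infty$ corresponds to $\omega^\alpha$. Hence $Z^{(\alpha)}=\{\infty\}$. Theorem~\ref{thm:MS} gives a homeomorphism of $Z$ onto $[1,\omega^\alpha]$, and it must send $\infty$ to $\omega^\alpha$.
\end{proof}

\begin{prop}\label{prop:model}
Let $\alpha\geq1$ and let $L$ be a countable compact space with $\alpha<\height(L)<\alpha\cdot\omega$. There is a positive isomorphism $A_L$ of $\C_0([1,\omega^\alpha))$ onto $\C(L)$ such that $A_L^{-1}f\geq0$ for every $f\geq0$ vanishing on $L^{(\alpha)}$.
\end{prop}

\begin{proof}
We may assume that $L=[1,\omega^\beta\cdot m]$, where $\beta\geq\alpha$. Apply Lemma~\ref{lem:layers} to the sets $F_i=L^{(\alpha\cdot i)}$, with $n\geq1$ the last index for which $F_n\neq\emptyset$. This gives a positive isomorphism $A:\C_0(X)\to\C(L)$, where $X$ is the topological disjoint sum of $X_0,\ldots,X_n$. If $f$ vanishes on $F_1=L^{(\alpha)}$, then $A^{-1}f=(f,0,\ldots,0)$.

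Each $X_i$ is open in $F_i$, so it is locally compact and $X_i^{(\alpha)}=X_i\cap F_{i+1}=\emptyset$. Also, $[1,\omega^\alpha)=X_0\cap[1,\omega^\alpha]$ is closed in $X_0$, and hence in $X$. By Lemma~\ref{lem:recognize} we may replace $X$ by $[1,\omega^\alpha)$.
\end{proof}

The last lemma corrects an isomorphism whose failure to be positive is confined to a finite set.

\begin{lemma}\label{lem:rankone}
Let $K$ and $L$ be compact and let $D\subseteq K$ be finite. Let $U$ be an isomorphism of $\C(K)$ onto $\C(L)$ such that $Uf\geq0$ for every $f\geq0$ vanishing on $D$. Put $\mu(f)=\sum_{x\in D}f(x)$. Then
\[
Tf=Uf+t\mu(f)\one
\]
is a positive isomorphism for all $t\geq\norm U$, with at most one exception.
\end{lemma}

\begin{proof}
Let $f\geq0$ and $m=\mu(f)$, and write
\[
f=(f-m)^++\min\{f,m\}.
\]
The first summand is nonnegative and vanishes on $D$, and the second has norm at most $m$. Hence $Uf\geq-\norm Um\one$, and $Tf\geq0$ for $t\geq\norm U$.

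With $v=U^{-1}\one$ we have $Tf=U(f+t\mu(f)v)$. Unless $1+t\mu(v)=0$, the map $f\mapsto f+t\mu(f)v$ has the bounded inverse
\[
f\longmapsto f-\frac{t\mu(f)}{1+t\mu(v)}\,v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:MS}, let $K=[1,\xi]$ and $L=[1,\eta]$, where $\xi=\omega^\alpha\cdot k$, $\eta=\omega^\beta\cdot m$ and $\alpha,\beta\geq1$. Note that $\height(K)\cdot\omega=(\alpha+1)\cdot\omega=\alpha\cdot\omega$.

(i)$\Rightarrow$(ii) follows from Theorem~\ref{thm:height}.

(ii)$\Rightarrow$(iii). We have $\eta<\xi^\omega$, trivially if $\eta<\xi$ and by Theorem~\ref{thm:BP} otherwise. Thus $\omega^\beta<(\omega^{\alpha+1})^\omega=\omega^{\alpha\cdot\omega}$. Since $\alpha\cdot\omega$ is a limit ordinal, $\height(L)=\beta+1<\alpha\cdot\omega$.

(iii)$\Rightarrow$(i). Proposition~\ref{prop:model} applies to $K$ and to $L$ with the same $\alpha$. The isomorphism $U=A_LA_K^{-1}$ satisfies $Uf\geq0$ for every $f\geq0$ vanishing on the finite set $D=K^{(\alpha)}$. Now apply Lemma~\ref{lem:rankone}.
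\end{proof}

Theorems~\ref{thm:height} and~\ref{thm:class} together prove Theorem~\ref{thm:A}.

\section{Quantitative estimates}\label{sec:estimates}

When the domain is $\C([1,\omega^\alpha])$, positivity can instead be arranged by weighting the terms in Lemma~\ref{lem:layers}. The weights below are those of \cite[Lemma 2.10]{CHRS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $L=[1,\theta]$ with $\theta=\omega^\beta\cdot m$ and $\beta\geq\alpha$. Apply Lemma~\ref{lem:layers} to the sets $F_i=L^{(\alpha\cdot i)}\cup\{\theta\}$ for $0\leq i\leq n$. The hypothesis gives $F_n=\{\theta\}$. Let $X$ be the disjoint sum of $X_0,\ldots,X_{n-1}$. We have $X_0=L\setminus L^{(\alpha)}$ and $X_i\subseteq L^{(\alpha\cdot i)}\setminus L^{(\alpha\cdot(i+1))}$ for $i<n$. So Lemma~\ref{lem:recognize} applies as in the proof of Proposition~\ref{prop:model}, and the one-point compactification $Z=X\cup\{\infty\}$ is homeomorphic to $[1,\omega^\alpha]$.

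Put $\Delta=n+\sqrt{(n-1)(n+3)}$ and
\[
\lambda_0=\cdots=\lambda_{n-2}=\frac2{\Delta-1},\qquad\lambda_{n-1}=\frac2{\Delta+1}.
\]
These numbers sum to $1$, because $\Delta^2=2n\Delta+2n-3$. Each $f\in\C(Z)$ has a unique representation $f=c+(g_0,\ldots,g_{n-1})$ with $c=f(\infty)$ and $g_i\in\C_0(X_i)$. Define
\[
Tf=A(\lambda_0g_0,\ldots,\lambda_{n-1}g_{n-1},c)=\sum_{i<n}\lambda_i\,(c+g_i\circ r_i).
\]
The first expression shows that $T$ is an isomorphism onto $\C(L)$. The second shows that every value of $Tf$ is a convex combination of values of $f$. Hence $T$ is positive and $\norm T\leq1$.

If $h=Tf$, then \eqref{eq:inverse} gives $f(\infty)=h(\theta)$ and
\[
f(x)=h(\theta)+\frac{h(x)-h(r_{i+1}(x))}{\lambda_i}\qquad(x\in X_i,\ i<n).
\]
For $i<n-1$ this yields $|f(x)|\leq(2/\lambda_i+1)\norm h=\Delta\norm h$. For $i=n-1$ we have $r_n(x)=\theta$, so $|f(x)|\leq(2/\lambda_{n-1}-1)\norm h=\Delta\norm h$. Thus $\norm{T^{-1}}\leq\Delta$.
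\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}
The rank-one correction is not designed to minimize distortion. We have not reproved the sharp upper bounds of \cite{CHRS} for operators from $\C([1,\omega^\alpha\cdot k])$ to $\C([1,\omega^\alpha])$ or from $\C([1,\omega^\alpha])$ to $\C([1,\omega^\alpha\cdot2])$, nor any of the lower bounds for Banach--Mazur distances obtained there. None of these is needed for Theorem~\ref{thm:A}.
\end{remark}

\begin{remark}
The last question in \cite{CHRS} asks whether, for countable compacta, a positive isomorphism of $\C(K)$ onto $\C(L)$ exists exactly when there is a positive linear homeomorphism of $\C_p(K)$ onto $\C_p(L)$. Here $\C_p$ refers to the topology of pointwise convergence. The formulas above show that the answer is yes. The case of finite spaces is trivial. For the operator $T$ built in the proof of Theorem~\ref{thm:class}, each value of $Tf$ or $T^{-1}f$ is a fixed finite linear combination of values of $f$. So $T$ is a homeomorphism for the pointwise topologies. Conversely, a linear homeomorphism of $\C_p(K)$ onto $\C_p(L)$ is an isomorphism of the Banach spaces, by the closed graph theorem.
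\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{Spaces of continuous functions (IV). (On isomorphical classification of spaces of continuous functions)}, Studia Math. 19 (1960), 53--62.

\bibitem{CG}
L.~Candido and E.~M. Galego, \emph{How far is $C(\omega)$ from the other $C(K)$ spaces?}, Studia Math. 217 (2013), 123--138.

\bibitem{CHRS}
M.~C\'uth, J.~Havelka, J.~Rondo\v s and B.~Sar\i, \emph{The classification of $C(K)$ spaces for countable compacta by positive isomorphisms}, arXiv:2601.11463 (2026).

\bibitem{GP}
A.~Gergont and {\L}.~Piasecki, \emph{Banach--Mazur distances between spaces $C(K)$ and $c$}, arXiv:2612.33264 (2026).

\bibitem{Kap}
I.~Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. 53 (1947), 617--623.

\bibitem{LMRS}
J.~Laguna-Ricart, G.~Mart\'inez-Cervantes, J.~Rondo\v s and A.~Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem}, arXiv:2609.14148 (2026).

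\bibitem{MS}
S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. 1 (1920), 17--27.

\bibitem{Ple}
G.~Plebanek, \emph{On positive embeddings of $C(K)$ spaces}, Studia Math. 216 (2013), 179--192; arXiv:1302.4360.

\bibitem{RS}
P.~Raickwade and K.~C. Sivakumar, \emph{Invertible positive maps that are not automorphism}, arXiv:2605.14739 (2026).

\end{thebibliography}

\end{document}
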